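\documentclass[12pt]{amsart}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Def}[subsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[The Gauge, the Balayage, and Gronwall's Inequality]
{Positive Solutions to Schr\"odinger's Equation and the Balayage: A Proof by Gronwall's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^2$ domain, and let $0\le q\in L^1_{loc}(\Omega)$. Frazier and Verbitsky found matching necessary and sufficient conditions for the problem $-\triangle u=qu$ in $\Omega$, $u=1$ on $\partial\Omega$, to have a positive very weak solution, together with bilateral pointwise estimates. Their boundary condition is the exponential integrability of the balayage of $\mathrm{dist}(x,\partial\Omega)\,q\,dx$.

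We give a short proof of their theorem, valid for every form bound less than $1$. The known proof depends on a combinatorial estimate of Frazier, Nazarov, and Verbitsky for iterates of quasi-metric kernels. We replace it by one weighted $L^2$ inequality followed by Gronwall's inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\Omega$ is a bounded $C^2$ domain in $\R^n$, $n\ge2$, and $q\ge0$ is locally integrable on $\Omega$. We are concerned with the two boundary value problems
\begin{equation}\label{prob0}
\left\{\begin{aligned}
-\triangle u&=qu+1,\quad u\ge0 &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
\begin{equation}\label{prob1}
\left\{\begin{aligned}
-\triangle u&=qu,\quad u\ge0 &&\text{in }\Omega,\\
u&=1 &&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Conditions for the solvability of \eqref{prob1} were found by Frazier and Verbitsky \cite{FV2}, in answer to a question from \cite{HMV}. Our purpose is to give a simpler proof of their result.

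Write $G(x,y)$ for the Green's function of $-\triangle$ on $\Omega$, and $Gf$ for the Green's potential of $f$. Put $d\omega=q\,dx$ and, for measurable $f\ge0$,
\[
Tf(x)=\int_\Omega G(x,y)f(y)\,d\omega(y),\qquad Rf=\sum_{j=0}^\infty T^jf .
\]
These functions are defined at every point, with values in $[0,\infty]$, and $Rf=f+T(Rf)$. The candidates for solutions of \eqref{prob0} and \eqref{prob1} are
\[
u_0=R(G1),\qquad u_1=R1 .
\]
In the notation of \cite{FV2}, where $\mathcal G=RG$, they are $\mathcal G1$ and the gauge $1+\mathcal Gq$.

Let $\delta(x)=\mathrm{dist}(x,\partial\Omega)$, and let $L^{1,2}_0(\Omega)$ be the completion of $C_0^\infty(\Omega)$ in the norm $\Vert\nabla\phi\Vert_{L^2}$. The interior condition on $q$ is
\begin{equation}\label{form}
\int_\Omega\phi^2q\,dx\le\beta^2\int_\Omega|\nabla\phi|^2\,dx\quad\text{for all }\phi\in C_0^\infty(\Omega).
\end{equation}
In the two theorems below, the positive constants $c,c_1,C_1,C_2$ depend only on $\Omega$, and $C$ depends only on $\Omega$ and $\beta$. Each has the same value in both theorems.

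\begin{Thm}[\cite{FV2}, Theorem 1.1]\label{thm0}
(i) If \eqref{form} holds for some $\beta\in(0,1)$, then $u_0$ belongs to $L^1(\Omega,dx)\cap L^1(\Omega,\delta q\,dx)\cap L^{1,2}_0(\Omega)$, it is a positive weak solution of \eqref{prob0}, and
\begin{equation}\label{up0}
u_0(x)\le C_1\,\delta(x)\,e^{C\,G(\delta q)(x)/\delta(x)}\quad\text{for all }x\in\Omega.
\end{equation}

(ii) If $u$ is a positive very weak solution of \eqref{prob0}, then \eqref{form} holds with $\beta=1$, and
\begin{equation}\label{low0}
u(x)\ge c_1\,\delta(x)\,e^{c\,G(\delta q)(x)/\delta(x)}\quad\text{for all }x\in\Omega.
\end{equation}
\end{Thm}

Very weak solutions are defined in Section \ref{weak}. In pointwise statements they are identified with their superharmonic representatives.

Denote the Poisson kernel of $\Omega$ by $P(x,\zeta)$ and surface measure on $\partial\Omega$ by $\sigma$. The balayage of $f\,dx$ is
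\[
P^*f(\zeta)=\int_\Omega P(y,\zeta)f(y)\,dy,\qquad\zeta\in\partial\Omega .
\]
The main theorem of \cite{FV2} is the following.

\begin{Thm}[\cite{FV2}, Theorem 1.2]\label{thm1}
(i) If \eqref{form} holds for some $\beta\in(0,1)$ and
\begin{equation}\label{bal}
\int_{\partial\Omega}e^{CP^*(\delta q)}\,d\sigma<\infty,
\end{equation}
then $u_1$ is a positive very weak solution of \eqref{prob1},
\begin{equation}\label{upL1}
\Vert u_1\Vert_{L^1(\Omega,dx)}\le|\Omega|+C_1\int_{\partial\Omega}e^{CP^*(\delta q)}\,d\sigma,
\end{equation}
and, for all $x\in\Omega$,
\begin{equation}\label{up1}
u_1(x)\le\int_{\partial\Omega}e^{C\int_\Omega G(x,y)\frac{P(y,\zeta)}{P(x,\zeta)}q(y)\,dy}\,P(x,\zeta)\,d\sigma(\zeta).
\end{equation}

(ii) If $u$ is a positive very weak solution of \eqref{prob1}, then \eqref{form} holds with $\beta=1$,
\begin{equation}\label{lowL1}
\int_{\partial\Omega}e^{cP^*(\delta q)}\,d\sigma\le C_2\left(\Vert u\Vert_{L^1(\Omega,dx)}+|\partial\Omega|\right)<\infty,
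\end{equation}
and, for all $x\in\Omega$,
\begin{equation}\label{low1}
u(x)\ge\int_{\partial\Omega}e^{c\int_\Omega G(x,y)\frac{P(y,\zeta)}{P(x,\zeta)}q(y)\,dy}\,P(x,\zeta)\,d\sigma(\zeta).
\end{equation}
\end{Thm}

The proof gives $C=C_0(\Omega)(1-\beta)^{-n-1}$.

The difficulty lies in the upper bounds. In \cite{FV2}, and in the extension to uniform domains in \cite{FV3}, they are deduced from the estimate of Frazier, Nazarov, and Verbitsky \cite{FNV} for Neumann series of quasi-metric kernels. An earlier version of that estimate \cite{FV1} needs a smallness assumption. We know of no proof for all $\beta<1$ other than the one in \cite{FNV}. That proof uses a metrization theorem and an inverse Ptolemy inequality to bound the contribution of each chain of points to an iterated kernel, in terms of the jumps of a running minimum along the chain. It then sums over all possible sets of jumps. To apply the result, one adjoins a point to the space, shows that the Poisson kernel is a quasi-metric modifier, and passes to normal limits at the boundary.

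We never examine the individual iterates. Lemma \ref{key} below uses only the equation $U=1+SU$ satisfied by the sum of a Neumann series. Multiplying it by a truncated weight gives an $L^2$ inequality, and this yields a Gronwall inequality for a single concave function of the truncation level. For the Green's function, the hypotheses of the lemma come from the Euclidean triangle inequality. The lemma applies equally well to a pole on $\partial\Omega$, so no boundary limits occur. The only results we quote are standard facts about the Laplacian, stated in Section \ref{weak}.

Several ingredients are borrowed. From \cite{FNV} come the ideas of ordering points by a ratio of kernels, of separating steps by a threshold close to $1$, and of using a square-root weight in $L^2$. Truncated kernels were used by Kalton and Verbitsky \cite{KV}, and conjugation by a slowly varying weight goes back to Combes and Thomas \cite{CT}. Our inversion at a boundary point is the Euclidean form of a device in \cite{P} and \cite{HN}. The duality between $u_0$ and $u_1$, and the decomposition of $u_1$ by the Poisson kernel, are from \cite{FV2}. Exponential lower bounds were known to have short proofs; see \cite{FNV}, and \cite{GH}, \cite{GV} for sharp constants. The new step is the proof of Lemma \ref{key} (ii).

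Section \ref{weak} collects the preliminaries. Lemma \ref{key} is proved in Section \ref{neumann}, and Theorems \ref{thm0} and \ref{thm1} in Section \ref{proofs}.

\section{Green's Potentials and Very Weak Solutions}\label{weak}

The symbols $\approx$, $\lesssim$, $\gtrsim$ hide positive constants that depend only on $\Omega$. We use the classical estimates (\cite{W}, \cite{Z}, \cite{CZ}; for $n=2$ see \cite{CZ}, Theorem 6.23)
\begin{equation}\label{green}
G(y,z)\approx
\begin{cases}
\dfrac{\delta(y)\delta(z)}{|y-z|^{n-2}\,(|y-z|+\delta(y)+\delta(z))^2},&n\ge3,\\[3mm]
\log\left(1+\dfrac{\delta(y)\delta(z)}{|y-z|^2}\right),&n=2,
\end{cases}
\end{equation}
\begin{equation}\label{poisson}
P(y,\zeta)\approx\frac{\delta(y)}{|y-\zeta|^n},\qquad\int_{\partial\Omega}P(y,\zeta)\,d\sigma(\zeta)=1 .
\end{equation}

To treat all dimensions together, set
\[
F(r,a)=\int_r^\infty\frac{dt}{t^{n-1}(t+a)^2},\qquad r,a\ge0 .
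\]
Then \eqref{green} can be written as
\begin{equation}\label{GF}
G(y,z)\approx\delta(y)\,\delta(z)\,F(|y-z|,\delta(z)).
\end{equation}
To check this, let $r=|y-z|$ and $a=\delta(z)$. If $a\le2r$, then $\delta(y)\le3r$ and both sides are comparable to $\delta(y)\delta(z)r^{-n}$. If $a>2r$, then $\delta(y)\approx a$ and both sides are comparable to $r^{2-n}$ for $n\ge3$, and to $\log(a/r)$ for $n=2$.

The function $F$ is strictly decreasing in each variable for $r>0$, and homogeneous of degree $-n$. Hence
\begin{equation}\label{F1}
F(r',a)\le F(r,a)\le(r'/r)^nF(r',a)\quad\text{if }0<r\le r'.
\end{equation}
Comparing integrands gives
\begin{equation}\label{F2}
F(r,a)\le16\,F(r,a')\quad\text{if }|a-a'|\le3r .
\end{equation}
Since $aF(r,a)\le r^{1-n}$, \eqref{GF} implies $\delta(y)\delta(z)\lesssim G(y,z)\lesssim\delta(y)|y-z|^{1-n}$. Integrating in $z$, we find constants $c_1,C_1$ such that
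\begin{equation}\label{G1}
c_1\delta\le G1\le C_1\delta .
\end{equation}
These are the constants in Theorems \ref{thm0} and \ref{thm1}.

Let $C^2_0(\overline\Omega)$ consist of the functions in $C^2(\overline\Omega)$ that vanish on $\partial\Omega$. We need two facts about Poisson's equation. If $f\in L^1(\Omega,\delta\,dx)$, then $Gf$ is the unique $w\in L^1(\Omega,dx)$ with $-\int w\triangle\phi\,dx=\int f\phi\,dx$ for all $\phi\in C_0^2(\overline\Omega)$ (\cite{MV}, Theorem 1.2.2). If $f$ is bounded, then $Gf$ is also the weak solution of $-\triangle w=f$ in $L^{1,2}_0(\Omega)$.

\begin{Def}\label{vw}
Let $b=0$ for problem \eqref{prob0} and $b=1$ for problem \eqref{prob1}. A very weak solution is a non-negative function $u\in L^1(\Omega,dx)\cap L^1(\Omega,\delta q\,dx)$ such that
\[
-\int_\Omega(u-b)\,\triangle\phi\,dx=\int_\Omega(qu+1-b)\,\phi\,dx\quad\text{for all }\phi\in C^2_0(\overline\Omega).
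\]
\end{Def}

By the first fact, this identity is equivalent to $u=h_b+Tu$ a.e., where $h_0=G1$ and $h_1=1$. We replace $u$ by the superharmonic function $h_b+Tu$, so that the equation holds everywhere. For $b=1$ we get $u\ge1$, and so the requirement $q\in L^1(\Omega,\delta\,dx)$ made in \cite{FV2} is automatic.

The next two lemmas are standard. We include their proofs.

\begin{Lemma}\label{minimal}
If $u_b\in L^1(\Omega,dx)$, then $u_b$ is a positive very weak solution. If $u$ is any very weak solution, then $u\ge u_b$ everywhere, and \eqref{form} holds with $\beta=1$.
\end{Lemma}

\begin{proof}
We have $u_b=h_b+Tu_b>0$. By \eqref{G1} and the symmetry of $G$,
\[
c_1\int_\Omega\delta u_b\,d\omega\le\int_\Omega Tu_b\,dx\le\int_\Omega u_b\,dx .
\]
This proves the first statement. Iterating $u=h_b+Tu$ gives $u\ge Rh_b=u_b$.

For the last statement we use the classical logarithmic argument. Fix $\phi\in C_0^\infty(\Omega)$, and let a subscript $\epsilon$ denote mollification. For small $\epsilon$, we have $u_\epsilon>0$ and $-\triangle u_\epsilon\ge(qu)_\epsilon$ near the support of $\phi$. Therefore
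\[
\int_\Omega\phi^2\frac{(qu)_\epsilon}{u_\epsilon}\,dx
\le\int_\Omega\left(2\phi\,\nabla\phi\cdot\frac{\nabla u_\epsilon}{u_\epsilon}-\phi^2\frac{|\nabla u_\epsilon|^2}{u_\epsilon^2}\right)dx
\le\int_\Omega|\nabla\phi|^2\,dx .
\]
Let $\epsilon\to0$ and apply Fatou's lemma.
\end{proof}

\begin{Lemma}\label{norm}
Assume \eqref{form}. Then $L^{1,2}_0(\Omega)\subset L^2(\omega)$, and $T$ has norm at most $\beta^2$ on $L^2(\omega)$. For $0\le f\in L^2(\omega)$, the function $Tf$ is the weak solution of $-\triangle w=qf$ in $L^{1,2}_0(\Omega)$.
\end{Lemma}

\begin{proof}
Fatou's lemma extends \eqref{form} to $L^{1,2}_0(\Omega)$. Let $f_j=f\chi_{\{qf\le j\}}$. Then $w_j=Tf_j$ is the weak solution of $-\triangle w_j=qf_j$, so
\[
\Vert\nabla w_j\Vert_{L^2}^2=\int_\Omega w_jf_j\,d\omega\le\beta\,\Vert\nabla w_j\Vert_{L^2}\Vert f\Vert_{L^2(\omega)} .
\]
Thus $w_j$ is bounded in $L^{1,2}_0(\Omega)$. As $w_j\uparrow Tf$, it converges weakly to $Tf$, and the weak equation passes to the limit. Finally, $\Vert Tf\Vert_{L^2(\omega)}\le\beta\Vert\nabla Tf\Vert_{L^2}\le\beta^2\Vert f\Vert_{L^2(\omega)}$.
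\end{proof}

\section{Exponential Bounds for Neumann Series}\label{neumann}

In this section $(X,\mu)$ is a $\sigma$-finite measure space, and $K:X\times X\to[0,\infty]$ and $k:X\to(0,\infty)$ are measurable. Let
\[
Sf(y)=\int_XK(y,z)f(z)\,d\mu(z),\qquad U=\sum_{j=0}^\infty S^j1,
\]
so that $U=1+SU$. In the applications, $k$ is comparable to $K(p,\cdot)$ for a fixed pole $p$.

\begin{Lemma}\label{key}
(i) Let $0<\gamma\le1$. If $K(y,z)\ge\gamma\min(k(y),k(z))$ for all $y,z$, then
\[
1+\int_XkU\,d\mu\ge\exp\left(\gamma\int_Xk\,d\mu\right).
\]

(ii) Let $0<\beta<1$ and $A\ge1$. If $S$ has norm at most $\beta^2$ on $L^2(\mu)$, and
\begin{equation}\label{far}
K(y,z)\le A\,k(z)\quad\text{whenever}\quad k(z)\le\beta^2k(y),
\end{equation}
then
\[
1+\int_XkU\,d\mu\le\exp\left(\frac{3A}{1-\beta}\int_Xk\,d\mu\right).
\]
\end{Lemma}

\begin{proof}
For $s\ge0$, let $k_s=\min(k,s)$ and
\[
m(s)=1+\int_Xk_sU\,d\mu=1+\int_0^s\left(\int_{\{k>t\}}U\,d\mu\right)dt .
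\]
If $m$ is finite, it is non-decreasing, concave, and locally absolutely continuous, with $m(0)=1$ and $m'(t)=\int_{\{k>t\}}U\,d\mu$ a.e. We have to estimate $m(\infty)=1+\int_XkU\,d\mu$ in terms of
\[
\int_Xk\,d\mu=\int_0^\infty\mu(\{k>t\})\,dt .
\]

(i) We may assume $m(\infty)<\infty$. The hypothesis gives $U(y)=1+SU(y)\ge\gamma\,m(k(y))$. Hence $m'(t)\ge\gamma\,m(t)\,\mu(\{k>t\})$ a.e. Divide by $m(t)$ and integrate.

(ii) Restricting $\mu$ to a subset does not increase the norm of $S$, so by monotone convergence we may assume $\mu(X)<\infty$. Then $U\in L^2(\mu)$, and $m$ is finite. Fix $s>0$ and consider the two functions
\[
f=\sqrt{k_s}\;U,\qquad\varphi=\sqrt{k_s}\;m(k_s),
\]
both of which lie in $L^2(\mu)$.

Given $y$, split the integral $SU(y)$ at the set $E=\{z:k(z)\le\beta^2k_s(y)\}$. For $z\in E$, \eqref{far} gives $K(y,z)\le A\min(k(z),k_s(y))$. For $z\notin E$, we have $k_s(z)\ge\beta^2k_s(y)$. Consequently
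\[
U(y)\le A\,m(k_s(y))+\int_{X\setminus E}K(y,z)\,\frac{\sqrt{k_s(z)}}{\beta\sqrt{k_s(y)}}\,U(z)\,d\mu(z),
\]
and so $f\le A\varphi+\beta^{-1}Sf$. The operator $\beta^{-1}S$ has norm at most $\beta$. Therefore
\begin{equation}\label{L2}
\Vert f\Vert_{L^2(\mu)}\le B\,\Vert\varphi\Vert_{L^2(\mu)},\qquad B=\frac A{1-\beta}.
\end{equation}

By Fubini's theorem, the monotonicity of $m$, and \eqref{L2},
\begin{align*}
m(s)^2-1=2\int_0^sm\,m'\,dt&=2\int_XU(y)\int_0^{k_s(y)}m(t)\,dt\,d\mu(y)\\
&\le2\int_Xf\varphi\,d\mu\le2B\int_Xk_s\,m(k_s)^2\,d\mu .
\end{align*}
Concavity gives $m(t)\ge(t/r)\,m(r)$ for $0\le t\le r$, and hence $r\,m(r)^2\le3\int_0^rm(t)^2\,dt$. Using this with $r=k_s(y)$, we arrive at
\[
m(s)^2\le1+6B\int_0^sm(t)^2\,\mu(\{k>t\})\,dt .
\]
This holds for every $s>0$, so Gronwall's inequality gives $m(\infty)^2\le\exp\left(6B\int_Xk\,d\mu\right)$.
\end{proof}

\section{Estimates of Positive Solutions}\label{proofs}

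All the estimates in Theorems \ref{thm0} and \ref{thm1} follow from one application of Lemma \ref{key}.

\begin{Lemma}\label{pairs}
Let $x\in\Omega$ and $\zeta\in\partial\Omega$, and let $h,g$ be one of the following pairs:
\begin{enumerate}
\item[(a)] $h=\delta$ and $g=G(x,\cdot)/h(x)$;
\item[(b)] $h=\delta$ and $g=P(\cdot,\zeta)$;
\item[(c)] $h=P(\cdot,\zeta)$ and $g=G(x,\cdot)/h(x)$.
\end{enumerate}
Then
\begin{equation}\label{both}
\exp\left(c\int_\Omega gh\,d\omega\right)\le1+\int_\Omega g\,Rh\,d\omega\le\exp\left(C\int_\Omega gh\,d\omega\right).
\end{equation}
The first inequality always holds, with $c=c(\Omega)>0$. The second holds under \eqref{form} with $\beta\in(0,1)$, with $C=C_0(\Omega)(1-\beta)^{-n-1}$.
\end{Lemma}

\begin{proof}
Let $p=x$ in cases (a) and (c), and $p=\zeta$ in case (b). Put $K(y,z)=G(y,z)/(h(y)h(z))$. We first find a metric $d$ and a function $\rho\ge0$ on $\Omega\cup\{p\}$, with $|\rho(y)-\rho(z)|\le3d(y,z)$, such that for $y,z\in\Omega$
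\begin{equation}\label{model}
K(y,z)\approx F(d(y,z),\rho(z)),\qquad\frac{g(y)}{h(y)}\approx k(y):=F(d(y,p),\rho(p)).
\end{equation}
In cases (a) and (c), the second relation is the first one with $z=x$.

In cases (a) and (b), take the Euclidean metric and $\rho=\delta$. Then \eqref{model} follows from \eqref{GF}, \eqref{poisson}, and $F(r,0)=r^{-n}/n$.

In case (c), write $\ell(y)=|y-\zeta|$ and take
\[
d(y,z)=\frac{|y-z|}{\ell(y)\ell(z)},\qquad\rho(y)=\frac{\delta(y)}{\ell(y)^2}.
\]
This $d$ is the Euclidean distance between the images of $y$ and $z$ under inversion in the unit sphere about $\zeta$. Since $\delta\le\ell$, and both functions are $1$-Lipschitz, consecutive terms of the list
\[
\rho(y),\qquad\frac{\delta(y)}{\ell(y)\ell(z)},\qquad\frac{\delta(z)}{\ell(y)\ell(z)},\qquad\rho(z)
\]
differ by at most $d(y,z)$. So $\rho$ has the required Lipschitz bound. By \eqref{GF}, \eqref{poisson}, the homogeneity of $F$, and \eqref{F2},
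\[
K(y,z)\approx F\left(d(y,z),\frac{\delta(z)}{\ell(y)\ell(z)}\right)\approx F(d(y,z),\rho(z)).
\]
Thus \eqref{model} holds in all three cases.

Next we check the kernel hypotheses of Lemma \ref{key} on $X=\Omega\setminus\{p\}$. Let $y,z\in X$, $r=d(y,p)$, and $r'=d(z,p)$. By \eqref{F2}, $k(z)\approx F(r',\rho(z))$. If $k(z)\le k(y)$, then $r\le r'$, so $d(y,z)\le2r'$. By \eqref{model} and \eqref{F1},
\[
K(y,z)\gtrsim F(2r',\rho(z))\gtrsim k(z).
\]
Since $K$ is symmetric, $K(y,z)\gtrsim\min(k(y),k(z))$ for all $y,z$. If $k(z)\le\beta^2k(y)$, then \eqref{F1} gives $r\le\beta^{2/n}r'$. Hence $d(y,z)\ge\eta r'$, where $\eta=1-\beta^{2/n}\ge\frac2n(1-\beta)$, and
\[
K(y,z)\lesssim F(\eta r',\rho(z))\lesssim(1-\beta)^{-n}k(z).
\]
This is \eqref{far}, with $A\approx(1-\beta)^{-n}$.

Finally, let $d\mu=h^2\,d\omega$. Then $Sf=T(hf)/h$, so $U=Rh/h$, and the norm of $S$ on $L^2(\mu)$ equals that of $T$ on $L^2(\omega)$. Under \eqref{form} this norm is at most $\beta^2$, by Lemma \ref{norm}. By \eqref{model},
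\[
\int_XkU\,d\mu\approx\int_\Omega g\,Rh\,d\omega,\qquad\int_Xk\,d\mu\approx\int_\Omega gh\,d\omega .
\]
Lemma \ref{key} now gives \eqref{both}. The constants of comparison are absorbed into the exponents by the inequality $L(e^t-1)\le e^{Lt}-1$, valid for $L\ge1$ and $t\ge0$.
\end{proof}

In cases (a) and (c), the middle term of \eqref{both} is $Rh(x)/h(x)$, because $Rh=h+T(Rh)$. So for $h=\delta$, and for $h=P(\cdot,\zeta)$,
\begin{equation}\label{pointwise}
h\,e^{c\,Th/h}\le Rh\le h\,e^{C\,Th/h}\quad\text{everywhere in }\Omega .
\end{equation}
Here and below, the upper bounds assume \eqref{form} with $\beta<1$, and the lower bounds do not.

\begin{proof}[Proof of Theorem \ref{thm0}]
By \eqref{G1}, $c_1R\delta\le u_0\le C_1R\delta$. Thus \eqref{pointwise} with $h=\delta$ gives \eqref{up0} and, together with Lemma \ref{minimal}, all of (ii).

For the rest of (i), we apply Lemma \ref{norm}. Since $G1\in L^{1,2}_0(\Omega)\subset L^2(\omega)$ and $T$ has norm less than $1$, we have $u_0\in L^2(\omega)$. Hence $u_0=G1+Tu_0$ lies in $L^{1,2}_0(\Omega)$ and is a weak solution of \eqref{prob0}. In particular $u_0\in L^1(\Omega,dx)$, and then $u_0\in L^1(\Omega,\delta q\,dx)$ by Lemma \ref{minimal}.
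\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The symmetry of $G$ and Tonelli's theorem give $\int_\Omega T^{j+1}1\,dx=\int_\Omega T^j(G1)\,d\omega$ for $j\ge0$. Summing over $j$ and inserting $1=\int_{\partial\Omega}P(y,\zeta)\,d\sigma(\zeta)$, we get
\[
\int_\Omega(u_1-1)\,dx=\int_\Omega u_0\,d\omega=\int_{\partial\Omega}\left(\int_\Omega P(y,\zeta)\,u_0(y)\,d\omega(y)\right)d\sigma(\zeta).
\]
Since $c_1R\delta\le u_0\le C_1R\delta$, case (b) of Lemma \ref{pairs} estimates the inner integral, and
\begin{equation}\label{L1}
\begin{aligned}
c_1\int_{\partial\Omega}\left(e^{cP^*(\delta q)}-1\right)d\sigma&\le\int_\Omega(u_1-1)\,dx\\
&\le C_1\int_{\partial\Omega}\left(e^{CP^*(\delta q)}-1\right)d\sigma .
\end{aligned}
\end{equation}
Applying $R$ to the identity $1=\int_{\partial\Omega}P(\cdot,\zeta)\,d\sigma(\zeta)$ gives
\begin{equation}\label{decomp}
u_1(x)=\int_{\partial\Omega}R\big(P(\cdot,\zeta)\big)(x)\,d\sigma(\zeta),\qquad x\in\Omega .
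\end{equation}

Under the hypotheses of (i), \eqref{L1} proves \eqref{upL1}. So $u_1$ is integrable, and it is a positive very weak solution by Lemma \ref{minimal}. Inserting the upper bound \eqref{pointwise} for $h=P(\cdot,\zeta)$ into \eqref{decomp} proves \eqref{up1}.

Under the hypothesis of (ii), Lemma \ref{minimal} shows that \eqref{form} holds with $\beta=1$ and that $u\ge u_1$. The lower bound in \eqref{L1} then gives \eqref{lowL1}, with $C_2=\max(1,1/c_1)$. The lower bound in \eqref{pointwise}, inserted into \eqref{decomp}, gives \eqref{low1}.
\end{proof}

\begin{Rem}\rm
1. Lemma \ref{key} also applies on $\R^n$, $n\ge3$. Take for $K$ the Newtonian kernel, $k=K(x,\cdot)$, and $\mu=\omega$. Both kernel hypotheses follow from the triangle inequality, as above. One obtains the exponential bounds for the gauge in \cite{FV2}, Theorem 1.4, the upper one when $\Vert S\Vert<1$.

2. In \cite{FV2}, Theorem \ref{thm1} is applied to $BMO$ and Carleson measure criteria, and to the equation $-\triangle v=|\nabla v|^2+q$. Those deductions make no further use of \cite{FNV}, and we do not repeat them.
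\end{Rem}

\begin{thebibliography}{HMV}

\bibitem[CZ]{CZ} K. L. Chung and Z. Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, Berlin, 1995.

\bibitem[CT]{CT} J. M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem[FNV]{FNV} M. Frazier, F. Nazarov, and I. E. Verbitsky, \emph{Global estimates for kernels of Neumann series and Green's functions}, J. London Math. Soc. \textbf{90} (2014), 903--918; arXiv:1403.3945.

\bibitem[FV1]{FV1} M. Frazier and I. E. Verbitsky, \emph{Global Green's function estimates}, in: Around the Research of Vladimir Maz'ya III, Springer, New York, 2010, 105--152.

\bibitem[FV2]{FV2} M. Frazier and I. E. Verbitsky, \emph{Positive solutions to Schr\"odinger's equation and the exponential integrability of the balayage}, Ann. Inst. Fourier \textbf{67} (2017), 1393--1425; arXiv:1509.09005.

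\bibitem[FV3]{FV3} M. Frazier and I. E. Verbitsky, \emph{Positive solutions and harmonic measure for Schr\"odinger operators in uniform domains}, arXiv:2011.04083.

\bibitem[GH]{GH} A. Grigor'yan and W. Hansen, \emph{Lower estimates for a perturbed Green function}, J. Anal. Math. \textbf{104} (2008), 25--58.

\bibitem[GV]{GV} A. Grigor'yan and I. E. Verbitsky, \emph{Pointwise estimates of solutions to nonlinear equations for nonlocal operators}, arXiv:1707.09596.

\bibitem[HN]{HN} W. Hansen and I. Netuka, \emph{On the Picard principle for $\Delta+\mu$}, Math. Z. \textbf{270} (2012), 783--807.

\bibitem[HMV]{HMV} K. Hansson, V. G. Maz'ya, and I. E. Verbitsky, \emph{Criteria of solvability for multidimensional Riccati equations}, Ark. Mat. \textbf{37} (1999), 87--120.

\bibitem[KV]{KV} N. J. Kalton and I. E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3441--3497.

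\bibitem[MV]{MV} M. Marcus and L. V\'eron, \emph{Nonlinear Second Order Elliptic Equations Involving Measures}, De Gruyter, Berlin, 2014.

\bibitem[P]{P} Y. Pinchover, \emph{Maximum and anti-maximum principles and eigenfunctions estimates via perturbation theory of positive solutions of elliptic equations}, Math. Ann. \textbf{314} (1999), 555--590.

\bibitem[W]{W} K.-O. Widman, \emph{Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations}, Math. Scand. \textbf{21} (1967), 17--37.

\bibitem[Z]{Z} Z. Zhao, \emph{Green function for Schr\"odinger operator and conditioned Feynman--Kac gauge}, J. Math. Anal. Appl. \textbf{116} (1986), 309--334.

\end{thebibliography}

\end{document}
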